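\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathbb O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\KK}{\mathsf K}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}

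\title[KAM for the nonlinear beam equation]{KAM for the nonlinear beam equation:\\ which small-amplitude tori persist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the beam equation
$$u_{tt}+\Delta^2u+mu+g(x,u)=0,\qquad x\in\T^d,\quad g=4u^3+O(u^4),$$
and the small invariant tori of its linear part which are supported by a finite set $\A$ of Fourier modes. For every transcendental $m>0$ we prove that a positive-density family of these tori persists if and only if $\A$ contains no three distinct points with $|a|=|b|$ and $a-b\perp c-b$. The density is one under a combinatorial condition which holds, in every dimension, for all sets admissible in the sense of Eliasson, Gr\'ebert and Kuksin. For admissible sets we also give an explicit criterion of linear stability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

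\subsection{The beam equation and KAM for PDEs}
We study small solutions of
\begin{equation}\label{beam}
u_{tt}+\Delta^2u+mu=-g(x,u),\qquad x\in\T^d=\R^d/2\pi\Z^d,
\end{equation}
where $m>0$, $g=\p_uG$, and $G(x,u)=u^4+O(u^5)$ is real analytic near $\T^d\times\{0\}$. Each finite set $\A\subset\Z^d$ of excited modes gives a family of invariant tori of the linear equation. We ask for which $\A$ this family survives the nonlinearity.

In one space dimension, questions of this kind were answered for the Klein--Gordon and Schr\"odinger equations in \cite{BK,KP}. The multidimensional theory began with equations containing external parameters \cite{B1,B2,EK}. Without such parameters the Birkhoff normal form is not integrable, and one has to restrict $\A$. For the Schr\"odinger equation, special or generic sets are treated in \cite{GXY,PP1,PP2,W}. For a quasi-linear version of it, \cite{YY} treats linearly independent sets without right angles, under a non-degeneracy assumption. For beam equations with an $x$-independent nonlinearity and special sets, see \cite{GY,GZ}.

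The strongest result on \eqref{beam} known to us is due to Eliasson, Gr\'ebert and Kuksin \cite{EGK1,EGK2}. They call $\A$ \emph{admissible} if its points have different norms. For $m\in[1,2]$ outside a non-explicit null set, they prove that the persisting tori have

a) positive density at the origin if $\A$ is admissible;

b) density one if $\A$ is \emph{strongly admissible}, which for $d\ge3$ is a further restriction.

\noindent In \cite[Section 7]{EGK1} they ask what happens for non-admissible sets, and which admissible sets carry unstable tori.

In this paper we find the exact class of sets for which a) holds. We extend b) to a class containing all admissible sets, and answer the question on instability. Our exceptional set of masses is explicit and countable.

\subsection{Complex variables}
Let $\Lambda=(\Delta^2+m)^{1/2}$. Its eigenvalue on the modes of the sphere $S_N=\{j\in\Z^d:|j|^2=N\}$ is $\Lambda_N=\sqrt{N^2+m}$, and we write $\lambda_j=\Lambda_{|j|^2}$. Put
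$$\tfrac1{\sqrt2}(\Lambda^{1/2}u-i\Lambda^{-1/2}u_t)=(2\pi)^{-d/2}\sum\xi_je^{ij\cdot x},\qquad \eta_j=\bar\xi_j .$$
Then \eqref{beam} becomes $\dot\xi=i\p_\eta H$, $\dot\eta=-i\p_\xi H$, where
$$H=\sum\lambda_j\xi_j\eta_j+P,\qquad P=\int_{\T^d}G\Big(x,\sum\frac{(\xi_j+\eta_{-j})e^{ij\cdot x}}{(2\pi)^{d/2}\sqrt{2\lambda_j}}\Big)dx=P_4+P_5+\cdots,$$
with $P_i$ homogeneous of degree $i$. Fix $s>d/2$. Let $Y_s$ be the space of complex sequences $\zeta=(\xi,\eta)$ with $\|\zeta\|_s^2=\sum\langle j\rangle^{2s}|\zeta_j|^2<\infty$. A vector is \emph{real} if $\eta=\bar\xi$. Since $H^{s+1}(\T^d)$ is an algebra, $\nabla P$ is holomorphic from a neighbourhood of $0\in Y_s$ to $Y_{s+2}$.

Let $n=|\A|\ge1$, $\omega=(\lambda_a)_{a\in\A}$ and $\LL=\Z^d\setminus\A$. For $I\in\R^n_+=(0,\infty)^\A$, the linear torus $T_I$ is the image of the map $U_I:\T^n\to Y_s$ given by $\xi_a=\bar\eta_a=\sqrt{I_a}e^{i\theta_a}$ for $a\in\A$ and $\zeta_j=0$ for $j\in\LL$.

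\subsection{Resonant sets and the rank of a set}
\begin{definition}
The set $\A$ is resonant if it contains distinct points $a,b,c$ with $|a|=|b|$ and $(a-b)\cdot(c-b)=0$.
\end{definition}

Let $X_0,X_1,\dots$ be a basis of a free abelian group, and put $\hat\jmath=(j,X_{|j|^2})$ for $j\in\Z^d$. Then $\A$ is resonant exactly when $\hat a-\hat b+\hat c=\hat l$ for some $l\in\Z^d$ and $a,b,c\in\A$ with $b\notin\{a,c\}$.

Consider the graph with vertices $\pm\hat\jmath$, $j\in\LL$. It has an arrow from $V$ to $V'$, labelled by $\sigma e_a+\sigma'e_b\in\Z^\A$, whenever
$$V'-V=\sigma\hat a+\sigma'\hat b,\qquad a,b\in\A,\quad a\ne b,\quad\sigma,\sigma'=\pm1.$$
This is the analogue of the graph used in \cite{PP1}. We call its connected components \emph{clusters}. The sums of the labels along the closed paths of a cluster form a group. The \emph{rank of $\A$} is the largest rank of these groups. All of them are contained in $\{k\in\Gamma:\sum k_aa=0\}$, where
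$$\Gamma=\Big\{k\in\Z^\A:\sum_{a\in\A\cap S_N}k_a=0\ \text{ for all }N\Big\}.$$
So admissible sets (for which $\Gamma=0$) and affinely independent sets have rank $0$, and sets of at most four points have rank at most $1$. Admissible sets are non-resonant. If $d=1$, every set is non-resonant and its graph has no arrows.

\subsection{Statement of the main results}
A set $\fJ\subset\R^n_+$ has \emph{positive density} if the lower limit, as $\nu\to0$, of its relative measure in $\{I\in\R^n_+:|I|<\nu\}$ is positive. It has \emph{density one}, or \emph{zero}, if this relative measure tends to one, or to zero. Let
\begin{equation}\label{M}
M_{ab}=C_*\frac{2-\delta_{ab}}{\lambda_a\lambda_b},\qquad a,b\in\A,\quad C_*=3(2\pi)^{-d}.
\end{equation}

\begin{definition}\label{d:per}
The tori $T_I$ persist for $I\in\fJ$ if there are continuous maps $U:\T^n\times\fJ\to Y_s$ and $\omega':\fJ\to\R^n$, with $U$ real and analytic in $\theta$, such that:

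i) the curves $t\mapsto U(\theta+t\omega'(I),I)$ solve \eqref{beam}, and
$$\|U(\theta,I)-U_I(\theta)\|_s\le C|I|^{3/2}\log\tfrac1{|I|},\qquad|\omega'(I)-\omega-MI|\le C|I|^2\log\tfrac1{|I|};$$

ii) $\fJ$ is a countable disjoint union of compact sets on which $U$ and $\omega'$ are Whitney $C^1$;

iii) each torus is reducible: in analytic symplectic coordinates $(r,\theta,\zeta)$ near it, or near a finite cover of it,
$$H=\mathrm{const}+\omega'\cdot r+h_\perp(\zeta)+O(|r|^2+|r|\|\zeta\|_s+\|\zeta\|_s^3)$$
with a quadratic form $h_\perp$.

\noindent The torus is linearly stable if all trajectories of $h_\perp$ are bounded.
\end{definition}

\begin{theorem}\label{t1}
Let $d\ge1$, let $m>0$ be transcendental, and let $\A\subset\Z^d$ be finite and non-empty.

i) If $\A$ is non-resonant, the tori $T_I$ persist, as linearly stable tori, for $I$ in a set of positive density.

ii) If $\A$ is resonant, then for each $c_*\in(0,1)$ there is $c>0$ such that, for $\nu<c$ and $I\in[c_*\nu,\nu]^n$, no invariant set of \eqref{beam} lies within Hausdorff distance $c\sqrt\nu$ of $T_I$. So the tori can persist only on a set of density zero.
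\end{theorem}

\begin{theorem}\label{t2}
Let $m>0$ be transcendental, and let $\A$ be non-resonant and of rank at most one. Then the tori $T_I$ persist for $I$ in a set $\fJ$ of density one. In particular, this holds for every admissible set in every dimension, and for every finite set if $d=1$.
\end{theorem}

For $v\in\Z^d\setminus\{0\}$ and $a\in\A$, put $\sigma_a(v)=\pm1$ if $|a\pm v|=|a|$, and $\sigma_a(v)=0$ if neither equality holds. Let $\mathsf e_0,\dots,\mathsf e_p$ be the elementary symmetric polynomials of the $p$ non-zero numbers $\sigma_a(v)I_a\lambda_a^{-2}$, and set
$$\mathcal P_v(\mu;I)=\sum_{i=0}^p(1-2i)\,\mathsf e_i\,\mu^{p-i}.$$
Only finitely many $v$ give $p>0$.

\begin{theorem}\label{t3}
If in Theorem \ref{t2} the set $\A$ is admissible, no cover is needed in Definition \ref{d:per}. Moreover, $\fJ$ can be chosen so that a torus is linearly stable if and only if all the polynomials $\mathcal P_v(\cdot;I)$ have only real roots. If $\sigma_a(v)\sigma_b(v)=-1$ for some $v,a,b$, then the stable tori and the unstable tori both have positive density. Otherwise all the tori are stable.
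\end{theorem}

\begin{remark}
1) For non-resonant sets of rank at least two we obtain positive density only. We do not know whether the density is one; see Section \ref{s:concl}.

2) For $d\ge2$, no finite set of exceptional masses serves all admissible $\A$, even within $[1,2]$; see Appendix \ref{a:ex}.

3) In \cite{EGK1} the matrix $M$ appears with $4-3\delta_{ab}$ instead of $2-\delta_{ab}$, because the products $I_aI_b$ with $a\ne b$ in $\A$ are counted twice there. As a check of \eqref{M}, substituting $u=\sum A_a\cos(\omega'_at+a\cdot x)$ in \eqref{beam} gives $\omega_a'^2=\lambda_a^2+3A_a^2+6\sum_{b\ne a}A_b^2+\cdots$. This factor also affects the matrix governing stability. We therefore redo the normal form, and use no result of \cite{EGK1,EGK2}.
\end{remark}

The main difficulty is as follows. If $|a|=|b|$, the angle $\theta_a-\theta_b$ turns with speed $O(|I|)$. It cannot be averaged out, and the normal form contains a quasi-periodic linear system with no small parameter. We reduce this system for actions of very different sizes, removing the angles one at a time. The divisors which arise are not controlled by their size. They do not vanish because, in a suitable ring, they are $\pm1$ or $\pm2$ modulo $4$ (Lemma \ref{l:hier}). Parity arguments for finite constant matrices were used earlier in \cite{GP,PP1}.

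\smallskip\noindent{\bf Notation.} We write $\langle j\rangle=\max(1,|j|)$, $\zeta_j^+=\xi_j$ and $\zeta_j^-=\eta_j$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear. We put $\LL_f=\{j\in\LL:|j|=|a|\text{ for some }a\in\A\}$ and $\LL_\infty=\LL\setminus\LL_f$. The \emph{harmonics} of a function of $\theta$ are the $k$ which occur in its Fourier series. They may lie in $\kappa^{-1}\Z^n$ for an integer $\kappa\ge1$. Parameters $\rho$ range over a closed cube $\D\subset\R^n$. \emph{Smooth} means $C^{s_*}$ with $s_*=2|\LL_f|+1$, and a smooth map on a compact set is the restriction of such a map. Additive constants in Hamiltonians are ignored. Except in Section \ref{s:obs} and Appendix \ref{a:ex}, $m$ is transcendental and, without loss of generality, $s\ge1$.

\section{Small divisors}

\subsection{The basic frequencies}
\begin{lemma}\label{l:arith}
i) The numbers $1,\Lambda_0,\Lambda_1,\dots$ are linearly independent over $\Q$.

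ii) For fixed $k\in\Q^n$, the non-zero numbers among
\begin{equation}\label{Xi}
\Xi=k\cdot\omega+e\Lambda_N+e'\Lambda_{N'},\qquad e,e'\in\{0,\pm1\},\quad N,N'\ge0,
\end{equation}
are bounded away from zero.

iii) There is a ring $\OO\subset\R$, containing all ratios $\Lambda_N/\Lambda_{N'}$, in which every element of $1+2\OO$ is invertible. In particular $0\notin1+2\OO$.
\end{lemma}

\begin{proof}
A rational polynomial in the $\Lambda_N^{\pm1}$ is an analytic function of the mass, algebraic over the field of rational functions with coefficients in $\Q$. If it is not identically zero, its minimal polynomial has a non-zero constant term, so it vanishes only at algebraic masses. Hence a polynomial relation valid at our $m$ is valid for all masses.

This gives i), since the functions $\sqrt{N^2+m}$ have different branch points. The numbers \eqref{Xi} can accumulate only at points of $k\cdot\omega+\Z$, because $\Lambda_N-N\to0$. By i), this set contains $0$ only if $k\cdot\omega=0$. In that case ii) holds because $\inf(\Lambda_{N+1}-\Lambda_N)>0$.

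Let $\OO_0$ be the ring generated by the ratios. They all tend to $1$ as $m\to\infty$, so a relation $1+2y=0$ with $y\in\OO_0$ would make an odd integer vanish. Take $\OO=\{x/(1+2y):x,y\in\OO_0\}$.
\end{proof}

\subsection{Normal forms and their divisors}
Let a subset of $\LL$ be divided into a set $\F\subset\LL_f$ and \emph{blocks} $\B$, each contained in a sphere. A \emph{normal form} is a Hamiltonian
$$h=\Omega(\rho)\cdot r+K(\zeta_\F;\rho)+\sum_\B\langle Q_\B(\rho)\xi_\B,\eta_\B\rangle .$$
Here the $Q_\B$ are Hermitian, and $K$ is a real quadratic form whose equations we write as $\dot\zeta_\F=i\KK\zeta_\F$. The form has \emph{size at most $C_0$} if $\KK$, and the derivatives of orders $1,\dots,s_*$ of $\Omega$, $\KK$ and $\bigoplus Q_\B$, are bounded by $C_0$. We assume no bound on $\Omega$ and $Q_\B$ themselves, and nothing on the Jordan form of $\KK$.

A \emph{slot} is one of the symbols $\emptyset,\zeta_\F,\xi_\B,\eta_\B$. Its \emph{exponents} are, respectively, $0$ and the eigenvalues of $\KK$, $Q_\B$, $-Q_\B$. To a vector $k$ and a pair of slots correspond the \emph{divisors} $k\cdot\Omega+\mu+\mu'$, where $\mu$ and $\mu'$ are exponents of the two slots. They are \emph{trivial} if $k=0$ and the pair is $(\emptyset,\emptyset)$, $(\zeta_\F,\zeta_\F)$, or $(\xi_\B,\eta_\B)$ with the same $\B$. The basic inequality is
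\begin{equation}\label{mel}
|k\cdot\Omega+\mu+\mu'|\ge\gamma\langle k\rangle^{-\tau}.
\end{equation}

\begin{lemma}\label{l:meas}
There is $\tau=\tau(n,d)$ with the following property. Let $h$ have size at most $C_0$, and let its blocks be spheres $S_N$. Assume that
$$\|\p_\rho\Omega-W\|\le\tfrac12\|W^{-1}\|^{-1},\qquad\|Q_{S_N}-t\Lambda_N\|\le C_0\langle N\rangle^{-1/2},$$
where $W$ is a constant invertible matrix, and $t=0$ or $t\ge1$. Then for each $\eps>0$ there is $L$ such that, outside a set of measure $\eps$, all divisors with $k\in\kappa^{-1}\Z^n$, $|k|\ge L$, have modulus at least $((1+t)|k|)^{-\tau}$. The number $L$ depends on $\eps,C_0,W,\D,\kappa$, but not otherwise on $h$ or $t$.
\end{lemma}

\begin{proof}
The ordered eigenvalues of the blocks are uniformly Lipschitz. For $\KK$ we use \cite[Theorem 1]{PR}: on a bounded interval, a continuous root of a monic polynomial of degree $D$ with $C^{D-1,1}$ coefficients is absolutely continuous, and the $L^1$ norm of its derivative is bounded in terms of $D$, the interval and the norms of the coefficients. Apply this on segments parallel to the axes. It shows that the ordered real parts of the eigenvalues of $\KK$ are bounded in $W^{1,1}(\D)$. Such functions are $C/\eps$-Lipschitz outside a set of measure $\eps/2$ \cite[Section 6.6.3]{EG}. We discard this set and replace all exponents by their ordered real parts.

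For $|k|\ge L$ with $L$ large, each divisor now has oscillation at most $C|k|$, and increases at rate at least $c|k|$ in the direction ${}^tWk$. So it is $\vartheta$-close to $t\Z$ on a set of measure at most $C\vartheta$.

Put $X=(1+t)|k|$, $\tau_0=n+1$ and $\tau_{i+1}=d(2\tau_i+3)+n+1$. For $i=0,1,2$ in turn we arrange that
\begin{equation}\label{level}
\dist(k\cdot\Omega+\mu_1+\dots+\mu_i,\,t\Z)\ge X^{-\tau_i}
\end{equation}
for all exponents $\mu_1,\dots,\mu_i$. For $i=0$ this costs measure $CX^{-n-1}$. Assume \eqref{level} for $i$. An exponent of a sphere with $N>X^{2\tau_i+3}$ is within $C(1+t)N^{-1/2}\le\frac12X^{-\tau_i}$ of $t\Z$. So \eqref{level} holds for $i+1$ as soon as one exponent is of this kind. At most $CX^{d(2\tau_i+3)}$ choices remain, and together they cost measure $CX^{-n-1}$. Sum over $|k|\ge L$ and take $\tau=\tau_2$.
\end{proof}

\section{The normal form}

\subsection{Function spaces and the homological equation}
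Our equations are $\dot\theta=\p_rS$, $\dot r=-\p_\theta S$, $\dot\xi=i\p_\eta S$, $\dot\eta=-i\p_\xi S$. We write $\ad_Sf=\{f,S\}$ for the derivative of $f$ along this flow, and $\Phi_S$ for its time-one map. For real holomorphic functions on $\mathcal O_w=\{|r|,|\Im\theta|,\|\zeta\|_s<w\}$ put
$$[f]_w=\max_{|\alpha|\le s_*}\ \sup_{\mathcal O_w\times\D}\big(|\p_\rho^\alpha f|+\|\nabla_\zeta\p_\rho^\alpha f\|_{s+1}\big).$$
Cauchy's estimate gives $[\{f,S\}]_{w-\delta'}\le C(\delta\delta')^{-1}[f]_w[S]_{w+\delta}$ for $\delta,\delta'\le1$. Hence
\begin{equation}\label{lie}
[\ad_S^jf]_{w-2\delta}\le(Cj\delta^{-2}[S]_w)^j[f]_w .
\end{equation}
So $f\circ\Phi_S=\sum\ad_S^jf/j!$ converges if $\delta^{-2}[S]_w$ is small. The same argument bounds $\Phi_S-\mathrm{id}$ and its $\rho$-derivatives by $C\delta^{-2}[S]_w$.

Give $r$ degree $2$ and $\zeta$ degree $1$. The bracket of terms of degrees $i$ and $j$ has degree $i+j-2$. The \emph{jet} $f^T$ is the part of $f$ of degree at most $2$; it satisfies $[f^T]_w\le C[f]_w$. A jet is a sum of \emph{components}, each with one harmonic $k$ and one pair of slots. Terms independent of $\zeta$ belong to the pair $(\emptyset,\emptyset)$.

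\begin{lemma}\label{l:hom}
Let $h$ have size at most $C_0$, and let $0<\gamma<1$. There is a linear operator $\RR$ on real jets, acting on each component separately, with
$$[\RR p]_{w-\delta}\le C(\gamma\delta)^{-c}[p]_w,\qquad c=c(n,\tau,s_*).$$
We have $\{\RR p,h\}=p$ at each $\rho$ where the divisors of the non-zero components of $p$ satisfy \eqref{mel}. The constant $C$ depends on $h$ only through $C_0$, and does not depend on $\D$.
\end{lemma}

\begin{proof}
We use the Fourier representation of solutions of Sylvester's equation from \cite{BDM}. Fix $k$ and the type ($\emptyset$, $\zeta_\F$, $\xi$ or $\eta$) of each slot, taking all blocks together. On the corresponding Fourier coefficient, $\{\cdot,h\}$ acts as $i(A+\mathsf G)$. Here $A$ comes from $k\cdot\Omega$ and the $Q_\B$. The bounded finite matrix $\mathsf G$ is $0$, ${}^t\KK$ or ${}^t\KK\otimes1+1\otimes{}^t\KK$, and commutes with $A$.

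Block-diagonal unitary operators are isometries of $Y_s$ and $Y_{s+1}$. So $e^{iuA}$, $u\in\R$, is an isometry of the space of coefficients. By Duhamel's formula its $\rho$-derivatives are bounded by $C(\langle u\rangle\langle k\rangle)^{s_*}$.

Let $\chi\in C^\infty(\R)$ vanish on $[0,\frac12]$ and equal $1$ on $[1,\infty)$. For real $t$ put
$$\phi(t)=\chi\big(\vartheta^{-2}|\det(t+\mathsf G)|^2\big)(t+\mathsf G)^{-1}=\int\hat\phi(u)e^{iut}du,\qquad\vartheta=(\gamma\langle k\rangle^{-\tau})^{s_*^2}.$$
For large $|t|$ we have $\phi=(t+\mathsf G)^{-1}$. So, by Cramer's rule, $\phi$ and its $\rho$-derivatives have norms at most $C\vartheta^{-c}$ in $H^{s_*+1}(\R)$. Therefore $\int\langle u\rangle^{s_*}\|\p_\rho^\alpha\hat\phi\|du\le C\vartheta^{-c}$.

Define $\RR=-i\int\hat\phi(u)e^{iuA}du$, the integral being taken in the strong sense. Summation over $k$ gives the estimate. On a single component $A$ is diagonalisable with real eigenvalues $t$, and $\det(t+\mathsf G)$ is a product of at most $s_*^2$ divisors. Under \eqref{mel}, $\phi(t)=(t+\mathsf G)^{-1}$ at these points, which gives the identity. Reality is preserved because $i\mathsf G$ is a real operator.
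\end{proof}

\subsection{The Birkhoff step}
Let $\D\subset\R^n_+$ and let $\nu$ be small. We parametrise the actions by
\begin{equation}\label{I}
I_a=\nu\lambda_a^2\rho_a/C_*,\qquad\rho\in\D.
\end{equation}
Put $\xi_a=\sqrt{I_a+\nu r_a}\,e^{i\theta_a}$ and $\eta_a=\sqrt{I_a+\nu r_a}\,e^{-i\theta_a}$ for $a\in\A$. Replace $\zeta_j$ by $\sqrt\nu\zeta_j$ for $j\in\LL$, and use the time $\nu t$. The Hamiltonian becomes
\begin{equation}\label{Hnu}
\nu^{-1}h_0+P_4+\nu^{1/2}P_5+O(\nu),\qquad h_0=\omega\cdot r+\sum_{j\in\LL}\lambda_j\xi_j\eta_j,
\end{equation}
in the norm $[\,\cdot\,]_w$ with $w$ small. The $P_i$ are now written in the rescaled variables.

Let $y_a^\pm=\sqrt{\rho_a}e^{\pm i\theta_a}$. A monomial
\begin{equation}\label{mon}
u=y_a^{\sigma_1}y_b^{\sigma_2}\zeta_j^\sigma\zeta_l^{\sigma'},\qquad a,b\in\A,\quad j,l\in\LL,
\end{equation}
is \emph{balanced} if $\sigma_1\hat a+\sigma_2\hat b+\sigma\hat\jmath+\sigma'\hat l=0$. Each $j$ occurs in a bounded number of balanced monomials. In such a monomial, either $j,l\in\LL_f$, or $|j|=|l|$ and $\sigma=-\sigma'$. Since $j+l=2a$ is impossible when $|j|=|l|=|a|$ and $j\ne a$,
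\begin{equation}\label{aa}
\text{the only balanced monomials with $a=b$ are }\rho_a\xi_j\eta_j .
\end{equation}
Define
$$q=\sum_{u\text{ balanced},\ a\ne b}c_uu,\qquad c_u=2\sqrt{\frac{\lambda_a\lambda_b}{\lambda_j\lambda_l}}\in\Big\{2,\frac{2\lambda_a}{\lambda_j}\Big\},$$
$$\NN_N=\sum_{a\in\A\cap S_N}r_a+\sum_{j\in\LL\cap S_N}\xi_j\eta_j,\qquad\Omega_N=\frac{\Lambda_N}\nu+\frac2{\Lambda_N}\sum_{b\in\A}\lambda_b\rho_b .$$

\begin{proposition}\label{p:bnf}
Let $\A$ be non-resonant. For small $w$ and $\nu$, a real symplectic map, $O(\nu)$-close to the identity, transforms \eqref{Hnu} to
\begin{equation}\label{bnf}
\sum_N\Omega_N\NN_N-\rho\cdot r+q+f,\qquad[f]_w\le C,\quad[f^T]_w\le C\nu .
\end{equation}
For each $R$, the function $f$ is the sum of a trigonometric polynomial in $\theta$, of degree independent of $\nu$, and a function of norm $O(\nu^R)$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:arith}\,i), no monomial of $P_5$ commutes with $h_0$. Those of $P_4$ which do add up to
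$$Z=\frac{C_*}2\sum_{\hat\jmath_1+\hat\jmath_2=\hat\jmath_3+\hat\jmath_4}\frac{\xi_{j_1}\xi_{j_2}\eta_{j_3}\eta_{j_4}}{\lambda_{j_1}\lambda_{j_2}} .$$
The terms with $\{j_1,j_2\}=\{j_3,j_4\}$ give $\frac{C_*}2\sum_{j,l}(2-\delta_{jl})\xi_j\eta_j\xi_l\eta_l/(\lambda_j\lambda_l)$. Each other monomial has four distinct indices and occurs four times. At most two of its indices are in $\A$, since $\A$ is non-resonant. It contributes to the jet only if exactly two are, and these contributions form $q$. Thus
$$\nu^{-1}h_0+Z^T=\sum\Omega_N\NN_N-\rho\cdot r+q .$$

Regard $h_0$ as a normal form with $\F=\emptyset$. The jet $p=(P_4+\nu^{1/2}P_5-Z)^T$ has finitely many harmonics, and its divisors are bounded away from zero by Lemma \ref{l:arith}\,ii). Lemma \ref{l:hom} gives $S=O(1)$ with $\{S,h_0\}=p$. By \eqref{lie}, the map $\Phi_{\nu S}$ produces \eqref{bnf}. The last assertion follows by truncating the Taylor series of $P$ and the Lie series.
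\end{proof}

The coefficient of $r$ in \eqref{bnf} is $\omega/\nu+W\rho$, where $W_{ab}=2\lambda_b/\lambda_a-\delta_{ab}$. The eigenvalues of $W$ belong to $\{-1,2n-1\}$, so $W$ is invertible. Also $\nu W\rho=MI$.

\subsection{An obstruction to persistence}\label{s:obs}
Here $m>0$ is arbitrary, and $Z$ is the sum of the monomials of $P_4$ which commute with $\sum\lambda_j\xi_j\eta_j$.

\begin{proposition}\label{p:obs}
Suppose that $Z$ contains a monomial, other than a product of actions, with at least three of its four indices in $\A$. Then the conclusion of Theorem \ref{t1}\,ii) holds.
\end{proposition}

\begin{proof}
Otherwise there are a sequence $\nu\to0$, a vector $I\in[c_*,1]^n$ and invariant sets $\mathcal T_\nu$ with $\nu^{-1/2}\mathcal T_\nu\to T_I$. Given $z^0\in T_I$, take solutions in $\mathcal T_\nu$ with $\nu^{-1/2}\xi(0)\to z^0$, and put $z(t)=\nu^{-1/2}e^{-i\Lambda t/\nu}\xi(t/\nu)$. Then $\dist(z(t),T_I)\to0$ uniformly, and for each $j$
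$$\dot z_j=ie^{-i\lambda_jt/\nu}\,\p_{\eta_j}P_4(e^{i\Lambda t/\nu}z_\A)+o(1).$$
A subsequence converges uniformly on $[0,1]$ to a curve in $T_I$ starting at $z^0$. By the Riemann--Lebesgue lemma this curve solves $\dot z_j=i\p_{\eta_j}Z$. So the vector field of $Z$ is everywhere tangent to $T_I$.

All coefficients of $Z$ are positive. If our monomial has an index $l\notin\A$, then $\p_{\eta_l}Z>0$ at $U_I(0)$. If all its indices are in $\A$, then $Z\circ U_I$ is not constant, so the actions are not conserved. Both cases contradict tangency.
\end{proof}

If $\hat a-\hat b+\hat c=\hat l$ with $b\notin\{a,c\}$, then $\xi_a\xi_c\eta_b\eta_l$ is such a monomial. This proves Theorem \ref{t1}\,ii).

\section{An abstract KAM theorem}
The iteration below is of the usual kind, cf.\ \cite{EK,EGK2}. As in \cite{BB}, the non-resonance conditions are imposed on the final normal form.

\begin{lemma}\label{l:step}
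Let $h$ have size at most $C_0$, and let $[f]_w\le C_0$, $[f^T]_w\le\eps$ and $L\ge1$. If $C(\gamma\delta)^{-c}\eps\le1$, there are jets $p,S$, a normal form $h_+$ and a function $f_+$ such that, in the norm $[\,\cdot\,]_{w-\delta}$,
$$[S]+[h_+-h]+[f_+-f]\le C(\gamma\delta)^{-c}\eps,\qquad[f_+^T]\le C(\gamma\delta)^{-c}(\eps+e^{-\delta L/20})\eps .$$
We have $(h+f)\circ\Phi_S=h_++f_+$ at each $\rho$ where \eqref{mel} holds for those non-trivial divisors of $h$ whose $k$ is a harmonic of $p$ with $|k|\le L$.
\end{lemma}

\begin{proof}
For a jet $p$, let $p^0$ be the sum of its trivial components and $p^L$ its truncation to $|k|\le L$. Put $p'=p^L-p^0$. The projection $p\mapsto p^0$ is bounded, since taking the block-diagonal part is an average over unitary operators. The equations
$$p=\big(f+\{f-f^T,S\}\big)^T,\qquad S=\RR p'$$
determine $p$ and $S$ successively in degrees $0,1,2$, because $f-f^T$ has degree at least $3$. Put $h_+=h+p^0$ and
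\begin{equation}\label{fplus}
f_+=f+\{f,S\}-p^L+\sum_{j\ge2}\frac1{j!}\big(\ad_S^jf-\ad_S^{j-1}p'\big).
\end{equation}
Then $f_+^T$ is the sum of $p-p^L$, of $\{f^T,S\}$ and of the jet of the series. So the estimates follow from Lemma \ref{l:hom} and \eqref{lie}. Where the divisors satisfy \eqref{mel} we have $\{h,S\}=-p'$, and $h_++f_+$ is the Lie series of $h+f$.
\end{proof}

\begin{theorem}\label{t:kam}
Let $h$ have size at most $C_0$, and let $f$ have harmonics in a group $\mathcal G\subset\kappa^{-1}\Z^n$. Assume that $[f]_w\le C_0$ and $[f^T]_w\le\eps\le\eps_0\gamma^c$. Then there are a normal form $h_\infty$ and real symplectic maps $\Phi:\mathcal O_{w/2}\to\mathcal O_w$, defined for all $\rho\in\D$, with the following properties.

i) The norm $[h_\infty-h]_{w/2}$, and $\Phi-\mathrm{id}$ with its $\rho$-derivatives, are bounded by $C\gamma^{-c}\eps$. Also $[F\circ\Phi]_{w/2}\le2[F]_w$ for all $F$.

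ii) At each $\rho$ where the non-trivial divisors of $h_\infty$ with $k\in\mathcal G$ satisfy \eqref{mel}, we have $(h+f)\circ\Phi=h_\infty+f_\infty$ with $f_\infty^T=0$.

\noindent Here $c=c(n,\tau,s_*)$, while $\eps_0$ and $C$ also depend on $C_0,w,\kappa$, but not on $\D$.
\end{theorem}

\begin{proof}
Iterate Lemma \ref{l:step} with $\gamma/2$ in place of $\gamma$ and with
$$\delta_j=2^{-j-4}w,\qquad\eps_j=\eps^{(3/2)^j},\qquad L_j=20\delta_j^{-1}\log\eps_j^{-1}.$$
After increasing $c$ and decreasing $\eps_0$, the factor $C(\gamma\delta_j)^{-c}$ of that lemma is at most $\eps_j^{-1/4}$. So $[f_j^T]\le\eps_j$, and the sizes of the $h_j$ and the norms of the $f_j$ stay bounded. By \eqref{lie}, the sequences $h_j$, $f_j$ and $\Phi_{S_0}\circ\dots\circ\Phi_{S_j}$ converge, and i) holds.

Eigenvalues of Hermitian matrices are Lipschitz functions of the matrix, and those of $\KK$ are $1/s_*$-H\"older. So each divisor of $h_j$ with $|k|\le L_j$ lies within
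$$CL_j\eps_j^{1/(2s_*)}\le\tfrac12\gamma L_j^{-\tau}$$
of a divisor of $h_\infty$ with the same $k$ and the same slots. Under the assumption of ii), the identity of Lemma \ref{l:step} therefore holds at every step.
\end{proof}

\begin{remark}\label{r:kam}
The formulas of the iteration give three more properties.

a) The construction is pointwise in $\rho$. If $f^T=0$ at some $\rho$, then $h_\infty=h$ there.

b) If $f$ is a quadratic form in $\zeta$, independent of $r$, so are all $f_j$ and $S_j$. Then $\Omega$ does not change, $\Phi$ fixes $\theta$ and acts linearly on $\zeta$, and $f_\infty=0$. If moreover $f=\sum\langle F_\B(\theta)\xi_\B,\eta_\B\rangle$, this form is preserved too. In that case ii) needs only the divisors of the pairs $(\xi_\B,\eta_\B)$.

c) Suppose that, at some $\rho$, both $h$ and $f$ are invariant under a map $(r,\theta,\zeta)\mapsto(r,\theta+e,\mathsf C\zeta)$, where $\mathsf C$ is real symplectic and preserves each slot. This map commutes with $\RR$ and with the projections used. So all $h_j,f_j,S_j$ are invariant, and $\Phi$ commutes with the map.
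\end{remark}

\section{The final normalisation}
From now on $\A$ is non-resonant.

\subsection{The slow system}
The Hamiltonian $-\rho\cdot r+q$ commutes with all $\NN_N$. It generates $\dot\theta=-\rho$ and a linear system for $\zeta$, which we call the \emph{slow system}. Identify $\zeta_j^\sigma$ with the vertex $\sigma\hat\jmath$. Then this system couples variables along the arrows of the graph, an arrow with label $k$ carrying the factor $e^{ik\cdot\theta}$.

For $j\in\LL_f$ choose $\ell(j)\in\A$ with $|\ell(j)|=|j|$, depending only on $|j|$. As in \cite{EGK1}, we pass to \emph{rotated variables} by the symplectic substitution
$$\zeta_j^\pm\to e^{\pm i\theta_{\ell(j)}}\zeta_j^\pm\quad(j\in\LL_f),\qquad r_a\to r_a-\sum_{\ell(j)=a}\xi_j\eta_j .$$
It adds $\sum\rho_{\ell(j)}\xi_j\eta_j$ to the slow Hamiltonian, whose harmonics now lie in $\Gamma$. For spheres meeting $\A$ we now have $\NN_N=\sum_{a\in\A\cap S_N}r_a$. The slow system splits into finite-dimensional \emph{parts}: a real Hamiltonian system for $\zeta_{\LL_f}$ and, for each $S_N\subset\LL_\infty$, a Hermitian system for $\xi_{S_N}$.

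A symplectic substitution $\zeta\to B(\theta)\zeta$ extends to a symplectic map which shifts $r_a$ by a quadratic form in $\zeta$, linear in $B^{-1}\p_{\theta_a}B$. If $B$ respects the parts, is unitary on the spheres of $\LL_\infty$ and has harmonics in $\Q\Gamma$, then this map preserves all $\NN_N$.

Below, a \emph{smooth matrix} $B(\theta,\rho)$ is a smooth map of $\rho$ into the bounded holomorphic matrix functions on some strip $|\Im\theta|<w$.

\begin{definition}
A part, or a cluster, is reducible on $E$ if $E$ is covered, up to a null set, by countably many compact sets, on each of which a smooth invertible complex matrix with harmonics in $\Gamma$ conjugates it to a constant system $\dot z=i\KK(\rho)z$.

A part is $\kappa$-normalised on a compact set $E$ if it is conjugated there to a constant system by a smooth matrix $B$, with harmonics in $\kappa^{-1}\Gamma$, such that:

-- $B$ is real symplectic for the $\LL_f$-part, and unitary for a sphere;

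-- $B(\theta)^{-1}B(\theta+e)$ does not depend on $\theta$ if $e\in2\pi\Z^n$;

-- for $\Omega=-\rho$, $\F=\LL_f$ and $k\in\kappa^{-1}\Gamma$, no non-trivial divisor vanishes among those with slots in $\{\emptyset,\zeta_\F\}$ (for the $\LL_f$-part), or with slots $(\xi_{S_N},\eta_{S_N})$ (for $S_N$).
\end{definition}

The eigenvalues of $\KK$ are the \emph{exponents} of the part. Expanding the quotient of two conjugations in a Fourier series shows that they are well defined modulo $\Gamma\cdot\rho$.

\begin{lemma}\label{l:gauge}
Let a part be reducible on $E$. In each of the following cases $E$ is covered, up to a null set, by countably many compact sets on which the part is $\kappa$-normalised.

i) It is the $\LL_f$-part, and almost everywhere on $E$ no exponent lies in $\Q\Gamma\cdot\rho$. Here $\kappa$ depends on the compact set.

ii) It is a sphere, and $\kappa$ is prescribed.
\end{lemma}

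\begin{proof}
We may assume that $k\cdot\rho\ne0$ for $0\ne k\in\Gamma$. Let $\Pi_\mu$ be the spectral projections of $\KK$. Multiplying $B$ on the right by $\sum e^{ik_\mu\cdot\theta}\Pi_\mu$, with $k_\mu\in\Q\Gamma$, replaces $\mu$ by $\mu+k_\mu\cdot\rho$. The new $B$ has the second property of the definition, and keeps it under right multiplication by constant matrices.

i) Take a $\Q$-linear complement $V$ of $\Q\Gamma\cdot\rho$ in $\R$, and shift the exponents so that their real parts lie in $V$. Then the condition on the divisors holds. Use real coordinates, with symplectic matrix $J$. The matrices $B^{-1}\bar B$ and ${}^tBJB$ solve linear equations with constant coefficients. So any harmonic $k$ of them satisfies $\pm k\cdot\rho=\mu+\bar\mu'$, respectively $\pm k\cdot\rho=\mu+\mu'$. Hence $k\cdot\rho\in V$ and $k=0$: both matrices are constant. For a suitable number $z$, the real matrix $zB+\bar z\bar B=B(z+\bar zB^{-1}\bar B)$ is invertible. A constant change of basis, given by the symplectic Gram--Schmidt process, makes it symplectic.

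ii) The exponents are real, since solutions have constant norm. Shift them by elements of $\kappa^{-1}\Gamma\cdot\rho$ so that exponents congruent modulo this group become equal. As above, $B^*B$ is constant, and we replace $B$ by $B(B^*B)^{-1/2}$.

In both cases the choices can be made from a countable list: rational discs separating the eigenvalues, the vectors $k_\mu$, the number $z$, and the pivots. A given choice works on a Borel set of $\rho$, and its formulas are smooth in a neighbourhood of that set. Exhaust these sets by compact ones.
\end{proof}

We shall use Krein's theorem \cite{YS}. Suppose that $\KK$ is diagonalisable with real eigenvalues, and that $\sum(|\xi_j|^2-|\eta_j|^2)$ is definite on each eigenspace. Then the real Hamiltonian system $\dot\zeta=i\KK\zeta$ is \emph{strongly stable}: all nearby constant real Hamiltonian systems have bounded solutions.

\subsection{Actions of very different sizes}
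Enumerate $\A$ in any way as $1,\dots,n$. The next lemma is stated in the unrotated variables.

\begin{lemma}\label{l:hier}
There are vectors $\mathbf d_j\in(4\OO)^n$, $j\in\LL$, with the following property. For each $\eps>0$ there are a unit cube $\D\subset\R^n_+$ and a real symplectic map $\Psi$, defined for $\rho\in\D$, such that
$$(-\rho\cdot r+q)\circ\Psi=-\rho\cdot r+\sum_{j\in\LL}(\mathbf d_j\cdot\rho)\xi_j\eta_j+\tilde q,\qquad[\tilde q]_1\le\eps,$$
where $\tilde q$ is quadratic in $\zeta$. The map $\Psi$ fixes $\theta$ and acts linearly on $\zeta$. It is smooth in $\rho$ and entire in $\theta$, and preserves the clusters and all $\NN_N$. On $\D$ the ratio $\rho_1/\max_{i>1}\rho_i$ can be made as large as we wish.
\end{lemma}

\begin{proof}
Let $\mathcal Q_i$ be the class of real Hamiltonians $\sum c_uu$ with the following properties. The $u$ are balanced monomials \eqref{mon} with $a,b\ge i$, whose vector fields preserve the clusters, and
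$$c_u\in2\OO,\qquad c_u\in4\OO\ \text{ if }a=b,\qquad|c_u|\le C\langle j\rangle^{-2}.$$
Then $q\in\mathcal Q_1$ and $\mathcal Q_{n+1}=\{0\}$. We prove the lemma for every element of $\mathcal Q_i$, with parameters $\rho_i,\dots,\rho_n$, by descending induction on $i$. The generators of $\Psi$ will consist of monomials of the Hamiltonian and of their iterated brackets. Hence $\Psi$ preserves each linear combination of the $r_a$ and the $\xi_j\eta_j$ which commutes with the Hamiltonian. Brackets of quadratic forms are commutators of operators, so they are estimated in $[\,\cdot\,]_1$ without loss of domain.

We write the step for $i=1$. By \eqref{aa},
$$q=\rho_1\sum\dd_j\xi_j\eta_j+q_1+q_0,\qquad\dd_j\in4\OO,\quad\dd_j\to0,$$
where $q_1$ is linear in $y_1^\pm$ and $q_0\in\mathcal Q_2$. Put $h_1=-r_1+\sum\dd_j\xi_j\eta_j$. If $u$ is $e^{ie\theta_1}\zeta_j^\sigma\zeta_l^{\sigma'}$ times a function of $\rho$ and of the other angles, then
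$$\{u,h_1\}=i\alpha_uu,\qquad\alpha_u=-e+\sigma\dd_j+\sigma'\dd_l\in-e+4\OO .$$
For the monomials of $q_1$ we have $e=\pm1$. So the $\alpha_u$ are invertible in $\OO$. They are bounded away from zero, since $\dd_j\to0$. Let
$$S=\sum_{u\text{ in }q_1}\frac{c_uu}{i\rho_1\alpha_u},\qquad\text{so that}\quad\{\rho_1h_1,S\}=-q_1 .$$

Let $\rho'=(\rho_2,\dots,\rho_n)$ stay in a compact subset of $\R_+^{n-1}$, and let $\rho_1\to\infty$. Then $q_1=O(\rho_1^{1/2})$ and $S=O(\rho_1^{-1/2})$, together with their $\rho$-derivatives. The Lie series gives
$$(-\rho\cdot r+q)\circ\Phi_S=\rho_1h_1-\rho'\cdot r'+q_*+O(\rho_1^{-1/2}),\qquad q_*=q_0+\tfrac12\{q_1,S\}.$$
Summing over unordered pairs of monomials of $q_1$, we have
$$\tfrac12\{q_1,S\}=\sum c_uc_{u'}\,\frac{\alpha_u-\alpha_{u'}}{2\alpha_u\alpha_{u'}}\,\frac{\{u,u'\}}{i\rho_1}.$$
Here $c_uc_{u'}\in4\OO$ and $\alpha_u-\alpha_{u'}\in2\OO$. The last factor is an integer combination of monomials \eqref{mon} with $a,b\ge2$, multiplied by $e^{ie\theta_1}$ with $e\in\{0,\pm2\}$. So $\frac12\{q_1,S\}$ has coefficients in $4\OO$, and $q_*$ does not depend on $\rho_1$.

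Let $q'$ be the sum of the terms of $q_*$ with $\alpha_u=0$. If $e=\pm2$, then $\alpha_u\in2(1+2\OO)$ does not vanish. So all terms of $q'$ have $e=0$ and are balanced. Thus
$$q'\in\mathcal Q_2,\qquad\{q',h_1\}=0 .$$
The terms of $q_*-q'$ with $|j|>R$ have total norm $O(1/R)$. The finitely many others have $\alpha_u\ne0$, and are removed by a second generator of size $O_R(\rho_1^{-1})$. Taking first $R$ and then $\rho_1$ large, we reach $\rho_1h_1-\rho'\cdot r'+q'$ with an arbitrarily small error.

The induction hypothesis for $q'$, with $\eps/2$, gives a cube for $\rho'$ and a map $\Psi'$. This map preserves $h_1$ and does not depend on $\rho_1$ or $R$. Fix them first. Then choose $R$, and a unit interval for $\rho_1$ arbitrarily far out, so that the error composed with $\Psi'$ has norm at most $\eps/2$. The first coordinate of $\mathbf d_j$ is $\dd_j$. Neither it nor $q'$ depends on $\eps$.
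\end{proof}

The next lemma is a simple case of the separation arguments in \cite{B2,EK}.

\begin{lemma}\label{l:cl}
The cardinalities of the clusters are bounded.
\end{lemma}

\begin{proof}
It suffices to consider a cluster in a sphere of $\LL_\infty$. Its arrows are steps $j\to j+v$ with $v\in\A-\A$ and $|j+v|=|j|$, so $|j\cdot v|\le C$. Fix $j_0$ in the cluster. For $R\ge1$, let $V_R$ be the span of the steps inside the graph ball of radius $R$ around $j_0$. These steps satisfy $|j_0\cdot v|\le CR$ and belong to a fixed finite set. So the projection of $j_0$ to $V_R$ has norm at most $CR$, and the sphere has at most $R'=C'R^d$ points in $j_0+V_R$. If the cluster has more than $R'$ points, so does the graph ball of radius $R'$, and then $\dim V_{R'}>\dim V_R$. This can happen at most $d$ times.
\end{proof}

\begin{proposition}\label{p:hier}
There are compact sets $E\subset\R_+^n$ of positive measure, with $\rho_1/\max_{i>1}\rho_i$ as large as we wish on $E$, such that:

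i) the $\LL_f$-part is $1$-normalised and strongly stable on $E$, and has no exponent in $\Q\Gamma\cdot\rho$;

ii) all the other parts are reducible on $E$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:hier} and pass to the rotated variables. Since $\Psi$ preserves the $\NN_N$, both $\Psi$ and $\tilde q$ now have harmonics in $\Gamma$. The frequency of $j\in\LL_f$ is $v_j\cdot\rho$, where $v_j=e_{\ell(j)}+\mathbf d_j$. By substitutions $\xi_j\to e^{ik_j\cdot\theta}\xi_j$, with $k_j\in\Gamma$ independent of $\eps$, we arrange that vectors $v_j$ congruent modulo $\Gamma$ are equal. This multiplies $[\tilde q]_1$ by at most a constant.

The sum of the coordinates of $v_j$ over the sphere of $j$ lies in $1+4\OO$, and the sum over any other sphere lies in $4\OO$. So $v_j=v_l$ implies $|j|=|l|$, and neither $v_j$ nor $v_j+v_l$ belongs to $\Gamma$.

Take $\F=\emptyset$, and take as blocks the classes of indices in $\LL_f$ with equal $v_j$. Each non-trivial divisor with $k\in\Gamma$ is then a non-zero linear function of $\rho$. The gradients of these functions are bounded away from zero, and the size of the normal form does not depend on $\D$.

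Apply Theorem \ref{t:kam} and Remark \ref{r:kam}\,b) to the $\LL_f$-part, with $\mathcal G=\Gamma$ and $\tau=n+1$. The exponents change by functions with Lipschitz constant $C\gamma^{-c}\eps$. If this is small, \eqref{mel} fails on a set of measure at most $C\gamma$. On the rest of $\D$ the part is $1$-normalised. It is strongly stable there, because no $\xi$-exponent equals an $\eta$-exponent. Along the direction $(1,\dots,1)$ the exponents are strictly monotone, while $k\cdot\rho$ is constant for $k\in\Q\Gamma$. So almost everywhere no exponent lies in $\Q\Gamma\cdot\rho$.

The set $\D_\gamma=\{\rho\in\D:|k\cdot\rho|\ge\gamma|k|^{-n}\text{ for }0\ne k\in\Gamma\}$ has measure at least $1-C\gamma$. By Lemmas \ref{l:cl} and \ref{l:ae}, all clusters in $\LL_\infty$ are reducible on $\D_\gamma$ if $\eps\le\eps(\gamma)$. None of the constants depends on $\D$. Choose first $\gamma$ and then $\eps$.
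\end{proof}

\subsection{Sets of rank at most one}
\begin{proposition}\label{p:rank}
If $\A$ has rank at most one, all parts are reducible on $\R^n_+$. For almost every $\rho$, no exponent of the $\LL_f$-part lies in $\Q\Gamma\cdot\rho$.
\end{proposition}

\begin{proof}
The rotation moves all labels into $\Gamma$ and does not change their sums along closed paths. Choose a spanning tree of a cluster, and multiply the variables by factors $e^{ik\cdot\theta}$, $k\in\Gamma$, which cancel the labels on the tree. The coefficients then depend on a single angle $k_0\cdot\theta$ with $k_0\in\Gamma$, or are constant.

In the first case we have a periodic system, analytic in $\rho$ on $\{\rho\in\R^n_+:k_0\cdot\rho\ne0\}$. Its monodromy matrix $\mathcal M(\rho)$ over the period $T=2\pi/|k_0\cdot\rho|$ locally has an analytic logarithm. So Floquet's theorem gives reducibility.

Suppose that, for a cluster of the $\LL_f$-part, an exponent lies in $\Q\Gamma\cdot\rho$ on a set of positive measure. Then for some $k\in\Q\Gamma$ the analytic function $\det(\mathcal M(\rho)-e^{iTk\cdot\rho})$ vanishes identically on one of the convex sets $\{\rho\in\R^n_+:\pm k_0\cdot\rho>0\}$. Enumerate $\A$ so that $\pm(k_0)_1>0$. Then this convex set contains a set $E$ from Proposition \ref{p:hier}, a contradiction. In the constant case use $\det(\KK(\rho)-k\cdot\rho)$ on $\R^n_+$.
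\end{proof}

\subsection{Admissible sets}
Here $\Gamma=0$, and the $\LL_f$-part is a constant system $\dot\zeta=i\KK(\rho)\zeta$.

\begin{lemma}\label{l:adm}
If $I$ and $\rho$ are related by \eqref{I}, the eigenvalues of $\KK(\rho)$ are, up to a common positive factor, the roots of the polynomials $\mathcal P_v(\cdot;I)$. For $\rho$ outside a proper algebraic set, the system is strongly stable whenever they are all real.
\end{lemma}

\begin{proof}
For $v\ne0$ and $\sigma_a=\sigma_a(v)\ne0$, put $z_a=\zeta^{\sigma_a}_{a+\sigma_av}$. Each variable of the $\LL_f$-part arises exactly once in this way. All coefficients of $q$ equal $2$, and for fixed $v$ we get the closed system
\begin{equation}\label{adm}
\dot z_a=i\sigma_a\Big(\rho_az_a+2\sum_{b\ne a}\sqrt{\rho_a\rho_b}\,z_b\Big).
\end{equation}
Its matrix is a rank-one perturbation of a diagonal matrix. With $x_a=\sigma_a\rho_a$, the characteristic polynomial is
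$$\prod_a(\mu+x_a)-2\sum_ax_a\prod_{b\ne a}(\mu+x_b)=\sum_i(1-2i)\mathsf e_i(x)\mu^{p-i}.$$

This polynomial is irreducible in $(\mu,x)$. Indeed, it is homogeneous, monic in $\mu$, not divisible by $\mu$, and of degree one in each $x_a$. So two factors would involve disjoint non-empty sets of the $x_a$. Keep one variable from each set, put the others equal to $0$, and put $\mu=1$. This would factorise $1-x_a-x_b-3x_ax_b$ as $(1-x_a)(1-x_b)$, which is false.

Hence, outside a proper algebraic set, each system \eqref{adm} has simple eigenvalues, and two of them share an eigenvalue only if they have the same signs $(\sigma_a)_{a\in\A}$. In that case the two systems coincide, and so do their Krein forms $\sum\sigma_a|z_a|^2$. This form does not vanish on the eigenvector of a simple real eigenvalue. Variables with different $v$ are orthogonal for the Krein form, so Krein's theorem applies.
\end{proof}

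\section{KAM for the beam equation}

\subsection{From the slow system to invariant tori}
\begin{proposition}\label{p:main}
Let $E\subset\R^n_+$ be compact. Assume that the $\LL_f$-part is $\kappa$-normalised on $E$, with matrix $\KK(\rho)$, and that the other parts are reducible on $E$. Then for each $\eps>0$ there are $C$ and $\nu_0$ with the following property.

For $\nu\le\nu_0$ there is a compact set $E_\nu\subset E$ with $\meas(E\setminus E_\nu)\le\eps$, and a smooth family, indexed by $\rho\in E_\nu$, of analytic invariant tori $U$ with frequencies $\omega'$, such that for $I$ given by \eqref{I}
$$\|U-U_I\|_s\le C\nu^{3/2},\qquad|\omega'-\omega-MI|\le C\nu^2.$$
The tori are reducible on the cover $\R^n/2\pi\kappa\Z^n$. The reduced system consists of Hermitian blocks and of the system $\dot\zeta_{\LL_f}=i\nu(\KK(\rho)+O(\nu))\zeta_{\LL_f}$.
\end{proposition}

\begin{proof}
Take a cube $\D\subset\R^n_+$ containing $E$, and $\tau$ from Lemma \ref{l:meas}. We start from \eqref{bnf} in the rotated variables. A \emph{small set} means a set whose measure we may prescribe in advance. We remove finitely many of them.

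\smallskip\noindent{\it Step 1: large spheres.} Let $q_>$ be the part of $q$ supported on the spheres with $N>N_1$. Then $[q_>]_1\le CN_1^{-1/2}$. Apply Theorem \ref{t:kam} and Remark \ref{r:kam}\,b) with $h=-\rho\cdot r$, $f=q_>$ and $\mathcal G=\Gamma$. For $N_1\ge N_1(\gamma)$ we get blocks $Q_N^0$ with $\|Q_N^0\|_{C^{s_*}}\le\frac\gamma2\langle N\rangle^{-1/2}$.

Lemma \ref{l:meas} with $t=0$ gives $L$, independent of $\gamma$ and $N_1$, such that \eqref{mel} holds for $|k|\ge L$ outside a small set. Choose $\gamma$ so that, outside a small set, $|k\cdot\rho|\ge2\gamma$ for all $k\in\kappa^{-1}\Gamma$ with $0<|k|<L$. Then choose $N_1$. Outside these two sets the large spheres are reduced, and their $(\xi_{S_N},\eta_{S_N})$ divisors satisfy \eqref{mel} for $0\ne k\in\kappa^{-1}\Gamma$.

\smallskip\noindent{\it Step 2: the remaining parts.} By Lemma \ref{l:gauge}\,ii), after removing a small set, $E$ is a finite disjoint union of compact sets on each of which the finitely many remaining parts are $\kappa$-normalised. We treat these sets separately, and call the current one $E$. The slow Hamiltonian is now a normal form
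$$h^0=-\rho\cdot r+K(\zeta_{\LL_f})+\sum_{S_N\subset\LL_\infty}\langle Q_N^0\xi_{S_N},\eta_{S_N}\rangle .$$
The full Hamiltonian is $h+f$, with $h=\sum\Omega_N\NN_N+h^0$. Our substitutions preserve degrees and do not depend on $\nu$. So $[f]_w\le C$ and $[f^T]_w\le C\nu$ for a smaller $w$.

Smooth real extensions of the matrices involved extend $h$ and $f$ to $\D$ with the same kind of bounds. The extension need not be conjugate to \eqref{bnf} outside $E$. The size of $h$ is bounded uniformly in $\nu$.

A divisor of $h$ equals $\Xi/\nu+O(\langle k\rangle)$, with $\Xi$ as in \eqref{Xi} and $S_N,S_{N'}\subset\LL_\infty$. Call it \emph{slow} if $\Xi=0$. By Lemma \ref{l:arith}\,i), in that case $k\in\kappa^{-1}\Gamma$, and the slots either lie in $\{\emptyset,\zeta_{\LL_f}\}$ or are $(\xi_{S_N},\eta_{S_N})$. A slow divisor equals the corresponding divisor of $h^0$. Apply Lemma \ref{l:meas} to $h^0$ with $t=0$ for large $k$. For the other $k$ use Step 1, the normalisation and compactness. After removing a small set, all non-trivial slow divisors satisfy \eqref{mel} on $E$ with a constant $\gamma_0>0$ independent of $\nu$.

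\smallskip\noindent{\it Step 3: making the jet $O(\nu^R)$.} This step replaces a Diophantine condition on $m$. Fix $R\ge2$. By Proposition \ref{p:bnf}, $f=f'+O(\nu^R)$, where
\begin{equation}\label{fin}
\text{on the harmonics of $f'$, $k\cdot\omega$ lies in a finite set independent of $\nu$.}
\end{equation}
The rotation preserves this property, because the truncation is polynomial in $\zeta$. The later substitutions preserve it because $k\cdot\omega=0$ on $\Q\Gamma$.

Apply Lemma \ref{l:step} to $h+f'$, with the constant $\gamma_0/2$, a fixed small $\delta$, and $L=\log^2\nu$. The jets $p$ and $S$ also satisfy \eqref{fin}. By Lemma \ref{l:arith}\,ii), the divisors involved which are not slow are at least $c/\nu-CL$. So the conjugacy holds on $E$ for small $\nu$. Since $S=O(\nu)$, truncating the series \eqref{fplus} shows that the new perturbation is again $f'+O(\nu^R)$ with \eqref{fin}, and now $[f'^T]=O(\nu^2)$.

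The normal form has changed by $O(\nu)$. So its divisors with $|k|\le L$ have moved by $O(L\nu^{1/s_*})=o(L^{-\tau})$, and the step can be repeated. After finitely many steps $[f^T]=O(\nu^R)$. The total changes of $h$ and of the coordinates are $O(\nu)$.

\smallskip\noindent{\it Step 4: the iteration.} Apply Theorem \ref{t:kam} with $\mathcal G=\kappa^{-1}\Z^n$ and $\gamma=(1+1/\nu)^{-\tau}$. Its exponent $c$ does not depend on $R$, so we may take $R\ge c\tau+1$. Then $h_\infty$ differs from the form $h$ of Step 2 by $O(\nu)$. In particular its blocks differ from those of $h$ by $O(\nu\langle N\rangle^{-1/2})$. So $h_\infty$ satisfies the assumptions of Lemma \ref{l:meas} with $t=1/\nu$, uniformly in $\nu$.

That lemma gives \eqref{mel} for $|k|\ge L$ outside a small set, where $L$ is now independent of $\nu$. For $|k|<L$ and small $\nu$, a non-trivial divisor is either at least $c/\nu$, or slow and at least $\frac12\gamma_0L^{-\tau}$ on $E$. So Theorem \ref{t:kam}\,ii) applies on a compact set $E_\nu$ of the required measure.

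Let $U(\theta)$ be the image of $(0,\theta,0)$ under all the transformations. Those of Steps 1 and 2, and the rotation, fix this point. The others are $O(\nu)$-close to the identity. Undoing the scaling gives the estimates, with $\omega'=\nu\Omega_\infty$.

It remains to see that $U$ is $2\pi$-periodic. For $e\in2\pi\Z^n$, let $\mathsf C_e=B(\theta+e)^{-1}B(\theta)$, where $B$ is the matrix used in Step 2. In the coordinates of that step, the points $(r,\theta,\zeta)$ and $(r,\theta+e,\mathsf C_e\zeta)$ represent the same point of the phase space. The functions $h$, $f$ and $f'$ are invariant under this identification. By Remark \ref{r:kam}\,c), the maps of Steps 3 and 4 commute with it. Hence $U(\theta+e)=U(\theta)$.
\end{proof}

\subsection{Proofs of Theorems \ref{t1}\,i), \ref{t2} and \ref{t3}}
Let $\Sigma$ be the set of $\rho\in\R^n_+$ for which \eqref{I} gives $\frac12\nu<|I|<\nu$.

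\begin{proof}[Proof of Theorem \ref{t1}\,i)]
Take $E$ from Proposition \ref{p:hier}. Shrink it so that, for fixed $\nu$, $|I|$ varies on $E$ by a factor less than $2$. Apply Proposition \ref{p:main} with $\eps=\frac12\meas E$ and $\nu=2^{-l}$, $l\ge l_0$. The images of the sets $E_\nu$ under \eqref{I} are compact, disjoint, and accumulate only at $0$. Their union has positive density. The tori are linearly stable for large $l_0$, since $\KK(\rho)$ is strongly stable on the compact set $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $i\ge1$. By Proposition \ref{p:rank} and Lemma \ref{l:gauge}\,i), up to measure $1/i$ the set $\Sigma$ is a finite disjoint union of compact sets to which Proposition \ref{p:main} applies. So there are $C_i$ and $\nu_i$ such that, for $\nu\le\nu_i$, tori exist over a compact subset of $\Sigma$ whose complement has measure at most $2/i$, with the constant $C_i$ in the estimates. For $\nu=2^{-l}$ use $i=i(l)$, where $i(l)\to\infty$ so slowly that $2^{-l}\le\nu_{i(l)}$ and $C_{i(l)}\le l$. The union over large $l$ of the corresponding sets of actions has density one and satisfies Definition \ref{d:per}.
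\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Since $\Gamma=0$, we have $\kappa=1$. By Lemma \ref{l:adm}, the compact sets in the previous proof can be chosen so that on each of them $\KK$ is everywhere strongly stable, or everywhere has a non-real eigenvalue. Both properties survive a perturbation $O(\nu)$. This gives the criterion.

If for every $v$ the non-zero $\sigma_a(v)$ agree, the systems \eqref{adm} are Hermitian and all roots are real. Now let $\sigma_a(v)=1=-\sigma_b(v)$. If $\rho_a=\rho_b=1$ and the other $\rho_c$ vanish, then \eqref{adm} has the exponents $\pm i\sqrt3$. So there are non-real roots on a non-empty open cone in $\R^n_+$. The cone on which all roots are real has positive measure, by Proposition \ref{p:hier}. Both cones meet $\fJ$ in sets of positive density.
\end{proof}

\section{Conclusions}\label{s:concl}
For transcendental masses, the only obstruction to persistence with positive density is a right triangle in $\A$ with a leg whose ends have equal norms. When $\A$ is admissible, the stability of the tori is decided by the explicit polynomials $\mathcal P_v$.

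We have not proved that the density is one for every non-resonant set. Sets of rank greater than one exist (Appendix \ref{a:ex}). For them the slow system has several frequencies and, away from the region of Lemma \ref{l:hier}, no small parameter. By Lemma \ref{l:gauge} and Proposition \ref{p:main}, density one would follow if the finite-dimensional parts of this system were reducible on $\R^n_+$ and, almost everywhere, the $\LL_f$-part had no exponent in $\Q\Gamma\cdot\rho$. We do not know whether this is so.

\appendix
\section{Almost everywhere reducibility of Hermitian systems}
The next lemma is a version of theorems of Eliasson \cite{E} and Krikorian \cite{Kr} in which the frequency is the parameter. Resonances are removed by their method. We include a proof, since we need a threshold independent of $A_0$ and of all parameter derivatives.

\begin{lemma}\label{l:ae}
Given $p$ and $\gamma$, there is $\eps_*>0$ with the following property. Let $A=A_0(\rho)+F_0(\theta,\rho)$ be a smooth Hermitian $p\times p$ matrix on a cube $\D$, with harmonics in $\Gamma$ and with $\|F_0\|\le\eps_*$ for $|\Im\theta|<1$. Then the system $\dot\xi=iA\xi$, $\dot\theta=-\rho$ is reducible on $\D_\gamma=\{\rho\in\D:|k\cdot\rho|\ge\gamma|k|^{-n}\text{ for }0\ne k\in\Gamma\}$.
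\end{lemma}

\begin{proof}
All $k$ below belong to $\Gamma$. Conjugating the system amounts to conjugating the self-adjoint operator $\mathcal K=A-i\rho\cdot\p_\theta$.

\smallskip\noindent{\it Step 1: a set of full measure.} For an integer $R$, let $\mathcal K_R$ be the compression of $\mathcal K$ to the harmonics $|k|\le R$. It has $O(R^n)$ ordered eigenvalues, which are $(R+C)$-Lipschitz in $\rho$. If $|k|\ge5R$ and $k$ is large, the function $k\cdot\rho+\mu-\mu'$ grows in the direction $k$ at rate at least $|k|/5$, for any two of them. Let $\tau_1=3n+2$. By the Borel--Cantelli lemma, for almost every $\rho$ and all large $R$,
\begin{equation}\label{apr}
|k\cdot\rho+\mu-\mu'|\ge|k|^{-\tau_1}\qquad\text{if }|k|\ge5R,\quad\mu,\mu'\in\operatorname{spec}\mathcal K_R .
\end{equation}
Fix such a $\rho\in\D_\gamma$, interior to $\D$.

\smallskip\noindent{\it Step 2: iteration.} Take $L_0$ large in terms of $p,n,\gamma$, and put
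$$L_{j+1}=L_j^{3/2},\qquad\Theta_j=L_j^{1/(4p)},\qquad\vartheta_j=L_j^{-2\tau_1},\qquad\eps_j=L_j^{-20\tau_1},\qquad\eps_*=\eps_0.$$
We construct unitary matrices $B_j$ which conjugate $A$ to $A_j+F_j$, with $A_j$ constant. They satisfy $\|F_j\|\le\eps_j$ and $\|B_j\|\le C^j$ on a strip of width $w_j\ge L_j^{-5/6}$. In describing one step we drop the index $j$.

Truncate $F$ to $|k|\le L$. On a strip narrower by $L^{-9/10}$, the remainder is at most $\eps^2$. Call the step \emph{quiet} if $|k\cdot\rho+\mu-\mu'|\ge\vartheta$ for all $0<|k|\le\Theta L$ and all eigenvalues $\mu,\mu'$ of $A_j$. In that case put $l=0$.

If the step is not quiet, consider for $l=0,\dots,p$ the graph which joins $\mu$ and $\mu'$ when $|k\cdot\rho+\mu-\mu'|<\vartheta$ for some $|k|\le\Theta^lL$. For some $l<p$, the graphs $l$ and $l+1$ have the same components. Choose $|k_\mu|\le p\Theta^lL$ so that within each component the numbers $\mu+k_\mu\cdot\rho$ differ by at most $2p\vartheta$. Conjugate by $\operatorname{diag}(e^{ik_\mu\cdot\theta})$ in an orthonormal eigenbasis. These numbers become the new eigenvalues.

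In both cases we now have
\begin{equation}\label{nr}
|k\cdot\rho+\mu-\mu'|\ge\vartheta\qquad\text{for }0<|k|\le\tfrac12\Theta^{l+1}L .
\end{equation}
For a step which is not quiet, this follows within a component from $\rho\in\D_\gamma$, and between components from the choice of $l$.

Put $w_{j+1}=(\Theta^lL)^{-1}\ge L_{j+1}^{-5/6}$. On this strip the diagonal conjugation and its inverse are bounded by $e^p$. The truncated perturbation now has degree at most $(2p+1)\Theta^lL\le\frac12\Theta^{l+1}L$. By \eqref{nr}, its non-constant terms are removed to first order by a unitary conjugation $e^X$ with $\|X\|\le CL^{2n}\eps/\vartheta$. The new error is at most $CL^{2n}\eps^2/\vartheta\le\eps_{j+1}$. The constant part changes by $O(\eps)$, so $A_{j+1}$ satisfies \eqref{nr} with $\vartheta/2$.

\smallskip\noindent{\it Step 3: all late steps are quiet.} Let $R=\lfloor\Theta_j/(10w_{j+1})\rfloor$. For large $j$, the harmonics of $B_{j+1}$ beyond $R$ have total norm at most $\eps_{j+1}$. If $A_{j+1}z=\mu z$ and $|z|=1$, the truncation of $B_{j+1}z$ is an approximate eigenvector of $\mathcal K_R$. So $\dist(\mu,\operatorname{spec}\mathcal K_R)\le C\eps_{j+1}$.

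By \eqref{apr}, the divisors of $A_{j+1}$ with $5R\le|k|\le\Theta_{j+1}L_{j+1}$ are at least $L_{j+1}^{-5\tau_1/4}-C\eps_{j+1}\ge\vartheta_{j+1}$. Those with $0<|k|<5R$ are covered by \eqref{nr}. Hence step $j+1$ is quiet.

The estimates of a quiet step need only the loss $L_j^{-9/10}$ of width, and $\sum_{i\ge j}L_i^{-9/10}<w_j/2$. So the $B_j$ converge on a strip of positive width. The limit $B_*$ conjugates the system to a constant $A_*$. Its eigenvalues satisfy $|k\cdot\rho+\mu-\mu'|\ge\vartheta_j/2$ for $0<|k|\le L_j$ and all large $j$. Therefore, for some $\gamma'>0$,
$$|k\cdot\rho+\mu-\mu'|\ge\gamma'|k|^{-3\tau_1}\qquad(k\ne0).$$

\smallskip\noindent{\it Step 4: smooth families.} Denote our point by $\rho_*$. For nearby $\rho$, the same $B_*$ conjugates the system to $A_*+F(\theta,\rho)$, with $F=0$ at $\rho_*$. Rescale a small cube around $\rho_*$ to unit size. Then $F$ is small together with its parameter derivatives. Apply Theorem \ref{t:kam} and Remark \ref{r:kam}\,a),\,b), with the constant $\gamma'/2$ and $\tau=3\tau_1+n+2$. We get a smooth Hermitian matrix $Q_\infty(\rho)$ with $Q_\infty(\rho_*)=A_*$, and a smooth conjugation to it on the closed set where \eqref{mel} holds.

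In the cube of radius $\delta\to0$ around $\rho_*$, inequality \eqref{mel} can fail only if $|k|\ge c\delta^{-1/(3\tau_1+1)}$. For each such $k$ it fails on a set of measure at most $C\delta^{n-1}|k|^{-\tau}$. The sum of these measures is $o(\delta^n)$.

Thus almost every point of $\D_\gamma$ is a density point of a compact set carrying a smooth conjugation. Choose countably many such compact sets whose union has the largest possible measure. By Lebesgue's density theorem, this union contains almost all of $\D_\gamma$.
\end{proof}

\section{Examples}\label{a:ex}
Both examples lie in $\Z^2$, and hence in $\Z^d$ for every $d\ge2$.

\smallskip\noindent{\bf Exceptional masses.} For $p\ge1$ consider the admissible set $\A=\{0,b,c\}$, with $b=(1,0)$ and $c=(1,p)$. Let $l=b+c$. For large $p$ the difference $\lambda_l-\lambda_c$ is less than $3$, and it tends to $3$ uniformly in $m\in[1,2]$. The sum $\lambda_0+\lambda_b=\sqrt m+\sqrt{1+m}$ increases with $m$ and equals $3$ at $m=16/9$. So there are masses $m_p\in(1,16/9)$, tending to $16/9$, at which $\lambda_0+\lambda_b+\lambda_c=\lambda_l$. At $m=m_p$ the monomial $\xi_0\xi_b\xi_c\eta_l$ occurs in $Z$. By Proposition \ref{p:obs}, the tori do not persist with positive density.

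\smallskip\noindent{\bf A non-resonant set of higher rank.} The points $j_1,\dots,j_4=(5,0)$, $(4,3)$, $(3,4)$, $(-3,4)$ lie on a circle, and no two of their six chords are parallel. For each $i<l$ put into $\A$ the two points
$$j_i+t_{il}(j_i+j_l),\qquad j_l+t_{il}(j_i+j_l),$$
which have equal norms. Choose the integers $t_{il}$ large, and so that the six norms are different. A resonance would require a point $c$ of another pair with $|c\cdot(j_i-j_l)|=\frac12|j_i-j_l|^2$, which is impossible for large $t$'s. The graph of $\A$ contains the complete graph on $\hat\jmath_1,\dots,\hat\jmath_4$, with linearly independent labels. So $\A$ has rank at least $3$.

\end{document}
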